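# Nicely generated ideals and Fubini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle proved that if the meager sets are exactly the sets meeting fewer than $\kappa$ pieces of a partition of the reals into $\lambda\geq\kappa$ pieces, then $\kappa=\lambda$, and that the same is true of the null sets. We derive this in a few lines from a single application of the Kuratowski–Ulam theorem or of Fubini's theorem. A variant of the argument shows that $\kappa$ must be regular, as Brendle conjectured.

*Mathematics subject classification.* 03E05, 03E17, 28A05, 54E52.

*Key words and phrases.* Meager ideal, null ideal, partitions, Fubini's theorem, Kuratowski–Ulam theorem.

## Introduction

This note gives an elementary proof of Brendle's theorem on nicely generated ideals [Br, Theorems 5 and 5$^\star$]. We work in the Cantor space $2^\omega$ with its usual topology and measure, and write $\mathcal M$ and $\mathcal N$ for its ideals of meager and null sets.

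Section 1 contains the proof (Theorem 4). It treats category and measure together, needs no distinction between regular and singular cardinals, and uses no forcing, models of set theory, $\Delta$-systems or transfinite recursion. In Section 2, on which the first section does not depend, we adapt the proof to settle the conjecture stated after [Br, Corollary 6] (Theorem 5). This determines exactly when $\mathcal M$ and $\mathcal N$ are nicely generated (Corollary 7). We do not discuss the results of [Br] on chaotic ideals.

*Notational remarks.* Throughout, $\mathcal I$ is one of $\mathcal M$ and $\mathcal N$, and *small* means meager or null accordingly, both in $2^\omega$ and in *the plane* $2^\omega\times2^\omega$. For a subset $H$ of the plane and $x\in 2^\omega$, the *section* of $H$ at $x$ is $H_x=\{y : (x,y)\in H\}$. The pieces of a partition are non-empty.

## 1. The number of pieces

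**Definition 1** [Br]. Let $\kappa\leq\lambda$ be infinite cardinals. We call $\mathcal I$ *$(\kappa,\lambda)$-nicely generated* if $2^\omega$ has a partition $\langle X_\alpha : \alpha<\lambda\rangle$ with the following properties:

(i) every union of fewer than $\kappa$ pieces is small;

(ii) every small set is covered by fewer than $\kappa$ pieces. $\square$

Splitting a real into its even and odd digits is a measure-preserving homeomorphism from $2^\omega$ onto the plane. It carries such a partition to a partition $\langle P_\alpha:\alpha<\lambda\rangle$ of the plane which again satisfies (i) and (ii). For a subset $Y$ of either space, let the *width* $w(Y)$ be the number of pieces that $Y$ meets. Then (i) and (ii) say that

$$Y\text{ is small}\iff w(Y)<\kappa. \tag{$*$}$$

**Fact 2** (cf. [Br, Fact 3]). *Suppose $\mathcal I$ is $(\kappa,\lambda)$-nicely generated. Then some $A\subseteq 2^\omega$ of size $\kappa$ is not small. If $\kappa<\lambda$, then $2^\omega$ is not covered by $\kappa$ small sets.*

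*Proof.* To get $A$, take one point from each of $\kappa$ pieces. A union of $\kappa$ small sets has width at most $\kappa$, whereas $w(2^\omega)=\lambda$. $\square$

The only theorem we quote is the following classical one (see [Ox, Chapters 14 and 15]). It carries no regularity hypothesis on $H$, since every small set lies in a small Borel set.

**Fact 3** (Fubini; Kuratowski–Ulam). *If $H$ is a small subset of the plane, then $H_x$ is small for all $x$ outside a small set.* $\square$

**Theorem 4** (Brendle). *Let $\omega_1\leq\kappa\leq\lambda\leq 2^{\aleph_0}$, and let $\mathcal I$ be $\mathcal M$ or $\mathcal N$. If $\mathcal I$ is $(\kappa,\lambda)$-nicely generated, then $\kappa=\lambda$.*

*Proof.* Suppose $\kappa<\lambda$, and take $A$ as in Fact 2. Every vertical line is small, so it meets fewer than $\kappa$ pieces. Hence at most $\kappa$ of the sections

$$(P_\alpha)_x\qquad(x\in A,\ \alpha<\lambda)$$

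are non-empty. By Fact 2, choose $y\in2^\omega$ outside all those of these sections which are small.

Let $H$ be the union of the pieces meeting the horizontal line $2^\omega\times\{y\}$. This line is small and $H$ has the same width, so $H$ is small. Since $A$ is not small, Fact 3 gives an $x\in A$ for which $H_x$ is small. Let $P_\alpha$ be the piece containing $(x,y)$. Then

$$y\in(P_\alpha)_x\subseteq H_x .$$

So $(P_\alpha)_x$ is small and contains $y$, contrary to the choice of $y$. $\square$

The case $\kappa=\omega_1$, $\lambda=\omega_2$ is Brendle's negative solution of Cichoń's problem [Mi, problem 15.2].

The idea of separating even and odd digits, and of using the smallness of the resulting lines, is taken from [Br], which contains the only earlier proof known to us. That proof collapses the continuum to $\kappa^+$ and builds a chain of $\kappa^+$ models with Cohen (or random) reals over them. It then thins out the corresponding vertical lines by a $\Delta$-system type lemma, and uses mutual genericity, the forcing form of Fact 3, to find $\kappa$ distinct pieces on one horizontal line. What makes these steps unnecessary here is applying Fact 3 to $H$, the union of all pieces meeting a line.

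The device of fixing a non-small set and choosing $y$ outside the small sections over it is also well known. It is the usual way to see that, when the conclusions of Fact 2 hold, there is no set of Sierpiński's kind in the plane, with small vertical and co-small horizontal sections. See [La] for such sets and their connection with cardinal invariants.

## 2. The singular case

Theorem 4 leaves open the possibility that $\kappa=\lambda$ is singular. Brendle conjectured that this does not happen for $\mathcal M$, and we know of no earlier solution. We rule it out for both ideals by using $\mathrm{cf}(\kappa)$ horizontal lines in place of one. Note that by $(*)$ every $B\subseteq 2^\omega$ of size less than $\kappa$ is small, and hence so are $B\times2^\omega$ and $2^\omega\times B$.

**Theorem 5.** *Let $\mathcal I$ be $\mathcal M$ or $\mathcal N$. If $\mathcal I$ is $(\kappa,\lambda)$-nicely generated, then $\kappa$ is regular.*

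*Proof.* Suppose $\mu=\mathrm{cf}(\kappa)<\kappa$, and let $\langle\kappa_i:i<\mu\rangle$ be an increasing sequence of infinite cardinals below $\kappa$ with supremum $\kappa$. Take $A$ as in Fact 2, and write it as an increasing union $\bigcup_{i<\mu}A_i$ with $|A_i|=\kappa_i$.

For $i<\mu$, let $\mathcal S_i$ be the family of non-empty sections $(P_\alpha)_x$, with $x\in A_i$ and $\alpha<\lambda$, whose width in $2^\omega$ is at most $\kappa_i$. Since $A_i\times2^\omega$ is small,

$$|\mathcal S_i|\leq\kappa_i\cdot w(A_i\times2^\omega)<\kappa .$$

Thus $\bigcup\mathcal S_i$ has width at most $\kappa_i\cdot|\mathcal S_i|<\kappa$, and we can choose $y_i\in2^\omega\setminus\bigcup\mathcal S_i$.

As $\mu<\kappa$, the set $2^\omega\times\{y_i:i<\mu\}$ is small. By $(*)$, so is the union $H$ of the pieces meeting it. Fact 3 gives an $x\in A$ for which $H_x$ is small. Take $i<\mu$ so large that $x\in A_i$ and $w(H_x)\leq\kappa_i$, and let $P_\alpha$ be the piece containing $(x,y_i)$. Then

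$$y_i\in(P_\alpha)_x\subseteq H_x .$$

So $(P_\alpha)_x$ belongs to $\mathcal S_i$ and contains $y_i$, contrary to the choice of $y_i$. $\square$

**Definition 6.** As usual, $\mathsf{add}(\mathcal I)$ is the least number of small sets whose union is not small, and $\mathsf{cof}(\mathcal I)$ is the least size of a cofinal subset of $(\mathcal I,\subseteq)$. $\square$

We can now remove the assumption that $\kappa$ is regular from [Br, Corollary 6].

**Corollary 7.** *Let $\kappa\leq\lambda$ be infinite cardinals, and let $\mathcal I$ be $\mathcal M$ or $\mathcal N$. Then $\mathcal I$ is $(\kappa,\lambda)$-nicely generated if and only if $\kappa=\lambda=\mathsf{add}(\mathcal I)=\mathsf{cof}(\mathcal I)$.*

*Proof.* $(\Rightarrow)$ By Theorems 4 and 5, $\kappa=\lambda$ is regular. So by $(*)$, unions of fewer than $\kappa$ small sets are small, and the sets $\bigcup_{\alpha<\beta}X_\alpha$ for $\beta<\kappa$ are cofinal in $\mathcal I$. Hence $\kappa\leq\mathsf{add}(\mathcal I)\leq\mathsf{cof}(\mathcal I)\leq\kappa$.

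$(\Leftarrow)$ Let $\{Z_\alpha:\alpha<\kappa\}$ be cofinal in $\mathcal I$. The non-empty sets of the form $Z_\alpha\setminus\bigcup_{\beta<\alpha}Z_\beta$ partition $2^\omega$ and satisfy (ii). Since $\mathsf{add}(\mathcal I)=\kappa$, they satisfy (i), and there are $\kappa$ of them. $\square$
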